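\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Diederich--Forn\ae ss index and Stein neighborhoods]{Diederich--Forn\ae ss index and Stein neighborhood bases: domains in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\C^n$, $n\geq 2$, be smooth, bounded and pseudoconvex. We prove that the Diederich--Forn\ae ss index of $\Om$ equals one if and only if its Steinness index does. No assumption is made on the Levi form. Moreover, $\overline\Om$ has a strong Stein neighborhood basis as soon as the Diederich--Forn\ae ss index is at least $1-1/(2500n)$. Examples show that the order $1/n$ is optimal.
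\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two papers of Diederich and Forn\ae ss from 1977 revealed a difference between the two sides of a smooth pseudoconvex boundary. On the inside, there is always a plurisubharmonic function $-(-\rho)^{\eta}$, with $\rho$ a defining function and $\eta>0$ (\cite{DF77a}). On the outside, there need not even be a basis of pseudoconvex neighborhoods of the closure, as the worm domains show (\cite{DF77b}). Sufficient conditions for such a basis were found by Bedford--Forn\ae ss (\cite{BF78}), Sibony (\cite{Sibony87}), and \c{S}ahuto\u{g}lu (\cite{Sah12}), among others. The best inner exponent is the Diederich--Forn\ae ss index $DF(\Om)\leq 1$. Its outer counterpart is Yum's Steinness index $S(\Om)\geq 1$ (\cite{Yum19}). Both equal one when some defining function is plurisubharmonic at the boundary (Forn\ae ss--Herbig, \cite{FH08}). On worm domains with finite Steinness index, $1/DF(\Om)+1/S(\Om)=2$ (\cite{Liu19, Yum19}). Liu and Yum also expressed the indices through inequalities for D'Angelo forms (\cite{Liu19,Yum21}). These results suggest two questions. Does $DF(\Om)=1$ force $\overline\Om$ to have a Stein neighborhood basis? Are the two indices related on general domains? To our knowledge, the literature answers neither.

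\smallskip

Both questions have an affirmative answer, in every dimension.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$, $n\geq 2$, be a smooth bounded pseudoconvex domain, and set $C_n=2500n$.
\begin{enumerate}
\item If $DF(\Om)\geq 1-1/C_n$, then $\overline\Om$ has a strong Stein neighborhood basis, and $S(\Om)-1\leq C_n(1-DF(\Om))$.
\item In all cases, $1-DF(\Om)\leq C_n(S(\Om)-1)$.
\end{enumerate}
\end{theorem}

\noindent The terminology is explained in Section \ref{def}. The case of index one deserves a separate statement.

\begin{corollary}\label{one}
A smooth bounded pseudoconvex domain $\Om\subset\C^n$ satisfies $DF(\Om)=1$ if and only if $S(\Om)=1$.
\end{corollary}

In particular, the regularity theorems of Liu--Straube for the $\overline\partial$--Neumann operator (\cite{LS25}) and of Gupta--Straube for the complex Green operator (\cite{GS25}) remain true when their hypothesis $DF(\Om)=1$ is replaced by $S(\Om)=1$.

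\smallskip

The worm domains suggest that $DF(\Om)>1/2$ should suffice for a Stein neighborhood basis. This is false, and so is the identity $1/DF+1/S=2$ for general domains. We have not tried to optimize the number $2500$, but the dependence on $n$ cannot be improved.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that for every $n\geq 9$, some smooth bounded pseudoconvex domain $\Om\subset\C^n$ has $DF(\Om)\geq 1-C/n$, while $\overline\Om$ has no Stein neighborhood basis.
\end{theorem}

The proof of Theorem \ref{main} shares its first step with the mechanism of \cite{GS25} and its predecessor \cite{LS25}. An index close to one yields a D'Angelo form that is small relative to its own $\overline\partial$ on the Levi null space. Adding a large multiple of the Levi form extends this inequality to all directions. The result serves as a weight in an integration by parts, where the Levi term is absorbed at high frequencies. The last two steps have analogues here, with small distance to the boundary in the role of high frequency.

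Our goal, however, is a solution of a second inequality, of opposite sign. When the null space has dimension greater than one, this is a fully nonlinear problem. We therefore use a weighted version of B\l ocki's inequality for the Monge--Amp\`ere operator (\cite{Blocki93}). Herbort (\cite{Herbort00}) and B\l ocki (\cite{Blocki05}) used the original inequality to interchange the variables of the pluricomplex Green function, and we borrow that idea. To apply it, we construct a plurisubharmonic function of $2n$ variables whose Hessian nearly vanishes along lifts of the Levi null directions.

\smallskip

Section \ref{def} fixes notation and lists three facts from pluripotential theory. Section \ref{DA} introduces the function just mentioned and relates it to D'Angelo forms and to the two indices. The change of sign takes place in Section \ref{estimate}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{proof1} and \ref{proof2}, and the weighted Monge--Amp\`ere inequality in Section \ref{appendix}.

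\section{Definitions and preliminaries}\label{def}

Defining functions are $C^\infty$. The index $DF(\Om)$ is the supremum of the $\gamma\in(0,1)$ for which there is a defining function $\rho$ with $-(-\rho)^\gamma$ plurisubharmonic in $\Om$ near $b\Om$. The index $S(\Om)$ is the infimum of the $\gamma>1$ for which there is a defining function with $\rho^\gamma$ strictly plurisubharmonic outside $\overline\Om$, near $b\Om$; it is $\infty$ if there is none. If $S(\Om)<\infty$, then for a suitable $\rho$ the sets $\{\rho<\eps\}$ are pseudoconvex for all small $\eps>0$. This is what is meant by a strong Stein neighborhood basis.

\smallskip

For a possibly complex valued function $f$, write
\[
\partial f(X)=\sum f_jX_j,\qquad Hf(X,Y)=\sum f_{j\bar k}X_j\overline{Y_k},\qquad Hf(X)=Hf(X,X).
\]
The Levi null space at $z\in b\Om$ is $\Nu_z=\{X:\partial\rho(X)=0,\ H\rho(X)=0\}$. The product rule gives, for $u$ real and $k$ smooth, at any point,
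\begin{equation}\label{ideal}
u=\partial u(X)=Hu(X)=0\quad\Longrightarrow\quad \partial(ku)(X)=H(ku)(X)=0 .
\end{equation}
Thus for $X\in\Nu_z$, the numbers $\partial f(X)$ and $Hf(X)$ depend only on $f|_{b\Om}$.

\smallskip

On $\C^N$ we put $dd^c=i\partial\overline\partial$ and $\omega=dd^c|Z|^2$. We need the following facts about bounded plurisubharmonic functions $P$; see \cite{BT82}.
\begin{enumerate}
\item[(a)] The measure $(dd^cP)^N$ is weakly continuous under locally uniform convergence of $P$.
\item[(b)] Its mass on a ball is at most a dimensional constant times the $N$-th power of the oscillation of $P$ on the doubled ball (Chern--Levine--Nirenberg).
\item[(c)] If $h$ is bounded and continuous on a bounded open set, the supremum $P$ of its plurisubharmonic minorants is plurisubharmonic, and $(dd^cP)^N=0$ on $\{P<h\}$.
\end{enumerate}

\section{DF--index, Steinness index, and D'Angelo forms}\label{DA}

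Fix a defining function $\rho$. As in \cite{BS91}, we compute with a constant vector $v$ transverse to the boundary, but we treat $v$ as a variable. For $Z=(z,v)\in\C^{2n}$ set
\[
p(Z)=\sum_j\rho_j(z)v_j,\qquad \hM=\{Z: z\in b\Om,\ p(Z)\neq0\},\qquad \hN_Z=\Nu_z\oplus\C^n .
\]
Vectors are written $X=(X_z,X_v)$. Where $p\neq0$, define the $(1,0)$--forms
\[
a=\partial p/p,\qquad \beta=\partial\overline p/\overline p;\qquad\text{thus}\quad \beta(X)=H\rho(X_z,v)/\overline p .
\]

\begin{lemma}\label{null}
There are a linear form $\alpha$ and a real valued Hermitian form $\kappa$ on each $\Nu_z$ such that
\[
\beta(X)=\alpha(X_z),\qquad H(\log p)(X)=-\kappa(X_z);\qquad Z\in\hM,\ X\in\hN_Z .
\]
\end{lemma}

\begin{proof}
Put $L=X_z$. By pseudoconvexity, $H\rho(L,\cdot)$ vanishes on the complex tangent space. Hence $H\rho(L,Y)=\alpha\,\overline{\partial\rho(Y)}$ for all $Y\in\C^n$, with $\alpha=\alpha(L)$. This gives the first identity. It also shows that the terms containing $X_v$ cancel in $H(\log p)=Hp/p-a\overline\beta$, leaving
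\begin{equation}\label{kv}
H(\log p)(X)=\frac{k(v)}{\partial\rho(v)},\qquad k(v)=\sum\rho_{ij\bar l}\,v_iL_j\overline{L_l}-\overline\alpha\sum\rho_{ij}v_iL_j .
\end{equation}
Let now $v$ be any vector with $\re\partial\rho(v)=0$. Take a curve in $T^{1,0}(b\Om)$ through $(z,L)$ with velocity $(v,Y)$. Then $\partial\rho(Y)=-\sum\rho_{ij}v_iL_j-\alpha\overline{\partial\rho(v)}$. The derivative of the Levi form along the curve is
\[
2\re\Big(\sum\rho_{ij\bar l}\,v_iL_j\overline{L_l}+\overline\alpha\,\partial\rho(Y)\Big)=2\re k(v),
\]
and it vanishes because the Levi form has a minimum at $(z,L)$. So the complex linear form $k$ is a real multiple of $\partial\rho$.
\end{proof}

The form $\alpha$ is the D'Angelo form of $\rho$, and $\kappa$ plays the role of $\overline\partial\alpha$. That $\kappa$ is real reflects the closedness of D'Angelo forms on the null space (\cite{BS93}). By Lemma \ref{null} and \eqref{ideal}, both are continuous on $\Nu$, and
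\begin{equation}\label{change}
\rho\mapsto e^h\rho\quad\text{changes}\quad \alpha\mapsto\alpha+\partial h,\quad \kappa\mapsto\kappa-Hh .
\end{equation}

\smallskip

Off the boundary, on either side, set
\[
\delta=-\rho(z),\qquad \Phi=\log|p|-\log|\delta|,\qquad y=y(X)=\partial\rho(X_z)/\delta .
\]
Up to a constant and a small error, $-\Phi$ is the logarithm of the boundary distance in the complex direction $v$. Let $Z$ be close to a compact subset of $\hM$. By the implicit function theorem, there is a unique small $t\in\C$ with $z'=z+tv\in b\Om$ and $t\,p(z',v)$ real. It satisfies $t=\delta/(2p)+O(\delta^2)$. Given $X$, let $\sigma\in\C$ be the number for which
\[
X'=X_z+tX_v+\sigma v
\]
is complex tangential at $z'$.

\begin{lemma}\label{hess}
Uniformly near compact subsets of $\hM$,
\begin{align}
\sigma&=-t\,(2y+a(X)+\beta(X))+O(\delta^2)(|X|+|y|),\label{sigma}\\
H\Phi(X)&=\delta^{-1}H\rho_{z'}(X')+|y+\beta(X)|^2+O(|\delta|)(|X|^2+|y|^2).\label{HPhi}
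\end{align}
\end{lemma}

\begin{proof}
Taylor expansion at $z$ gives
\[
\partial\rho_{z'}(X_z+tX_v)=\delta y+t\,\partial p(X)+\overline t\,\partial\overline p(X)+O(\delta^2)|X|,
\]
and \eqref{sigma} follows. Modulo $O(\delta^2)(|X|^2+|y|^2)$, we likewise have
\begin{align*}
H\rho_{z'}(X')&=H\rho(X_z)+2\re\big(t\,Hp(X)\big)+2\re\big(\sigma p\overline\beta\big)\\
&=H\rho(X_z)+\delta\Big(H\log|p|(X)+\re(a\overline\beta)-\re\big((2y+a+\beta)\overline\beta\big)\Big).
\end{align*}
Insert this into $H\Phi(X)=\delta^{-1}H\rho(X_z)+|y|^2+H\log|p|(X)$.
\end{proof}

For real $s$ and a smooth real function $f$ on $b\Om$, or on an open subset of $\hM$, define a Hermitian form on $\Nu$, respectively $\hN$, by
\[
Q_s(f)=Hf+|\partial f+s\alpha|^2-s\kappa .
\]
It is jointly convex in $(s,f)$, and it is linearized by $w=e^f$:
\begin{equation}\label{linear}
wQ_s(\log w)=Hw+2s\re(\overline\alpha\,\partial w)+(s^2|\alpha|^2-s\kappa)w .
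\end{equation}
In particular, for $D$ large,
\begin{equation}\label{f0}
Q_0\big(\log(D^2-|z|^2)\big)(X)\leq-|X|^2/D^2 .
\end{equation}
The same holds with $Z$ in place of $z$ on bounded subsets of $\hM$.

Consider the set of $s$ for which some $f\in C^\infty(b\Om)$ makes $Q_s(f)$ negative definite on $\Nu$. By convexity and \eqref{f0}, it is an open interval $(-c_-,c_+)$ containing $0$. By \eqref{change}, it does not depend on $\rho$. Convexity and \eqref{f0} also show that
\begin{equation}\label{weak}
Q_s(f)\leq0\ \text{on }\Nu\quad\Longrightarrow\quad -c_-\leq s\leq c_+ .
\end{equation}
The next lemma is due to Liu and Yum (\cite{Liu19,Yum19,Yum21}). We derive it from Lemma \ref{hess} so that no normalizations have to be compared.

\begin{lemma}\label{index}
$DF(\Om)=c_+/(1+c_+)$. If $c_->1$, then $S(\Om)=c_-/(c_--1)$; otherwise $S(\Om)=\infty$. The fractions are read as $1$ when $c_\pm=\infty$.
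\end{lemma}

\begin{proof}
Let $\gamma>0$, $\gamma\neq1$, and $s=\gamma/(1-\gamma)$. We work inside $\Om$ if $\gamma<1$ and outside if $\gamma>1$, so that $\delta$, $1-\gamma$ and $s$ have the same sign. With $v$ fixed and $X_v=0$, \eqref{HPhi} gives
\begin{multline}\label{power}
-\frac{H(|\rho|^\gamma)(X)}{\gamma|\rho|^\gamma}=\frac{H\rho_{z'}(X')}{\delta}+\Big(|y+\beta|^2-\gamma|y|^2-H\log|p|\Big)\\
+O(|\delta|)(|X|^2+|y|^2).
\end{multline}
On $\Nu\oplus\C\ni(X,y)$, the form in large parentheses equals
\begin{equation}\label{square}
(1-\gamma)\Big|y+\frac{\alpha}{1-\gamma}\Big|^2-\frac{Q_s(0)}{s}.
\end{equation}
Plurisubharmonicity of $-(-\rho)^\gamma$, or of $\rho^\gamma$, means that $s$ times \eqref{power} is nonnegative. Assume this holds. Fix $z'$ and $X'\in\Nu_{z'}$, and let $t\to0$ with $\sigma/t$ fixed. By \eqref{sigma}, every limit $y\in\C$ occurs. Hence $Q_s(0)\leq0$, and $-c_-\leq s\leq c_+$ by \eqref{weak}.

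Conversely, let $-c_-<s<c_+$. By \eqref{change}, we may choose $\rho$ with $Q_s(0)$ negative definite. Then $s$ times \eqref{square} is positive definite. Suppose that $s$ times \eqref{power} is nonpositive along a sequence with $\delta\to0$ and $|X|^2+|y|^2=1$. Then $H\rho_{z'}(X')=O(|\delta|)$ and $X'-X\to0$. A subsequence therefore converges to a unit vector of $\Nu\oplus\C$ on which $s$ times \eqref{square} is nonpositive, a contradiction. This proves strict plurisubharmonicity near $b\Om$.
\end{proof}

The last lemma of this section corresponds to the absorption of the Levi term in \cite{LS25,GS25}. Let $K\subset\hM$ be compact and put $q=y+\beta(X)$. By \eqref{HPhi}, there is $C_1$ such that at points of $\Om\times\C^n$ near $K$,
\begin{equation}\label{theta}
\theta(X):=H\Phi(X)+C_1\delta|X|^2\geq\delta^{-1}H\rho_{z'}(X')+\tfrac12|q|^2\geq0 .
\end{equation}

\begin{lemma}\label{absorb}
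Let $Q(X,q)$ be a Hermitian form on $\C^{2n}\oplus\C$ that depends continuously on $Z$ near $K$. Assume that $Q(\cdot,0)$ is negative definite on $\hN$ over $K$. Then there are $C,c>0$ such that $Q(X,q(X))\leq C\theta(X)-c|X|^2$ for all $X$, at all points of $\Om\times\C^n$ near $K$.
\end{lemma}

\begin{proof}
Otherwise there are points $Z_j$ tending to a point of $K$, and vectors with $|X_j|^2+|q_j|^2=1$ and $Q(X_j,q_j)>j\theta(X_j)-1/j$. Then $\theta(X_j)\to0$. By \eqref{theta} and \eqref{sigma}, $q_j\to0$, and a subsequence of $X_j$ converges to a unit vector $X\in\hN$. It satisfies $Q(X,0)\geq0$, which is excluded.
\end{proof}

\section{The main estimate}\label{estimate}

In view of Lemma \ref{index}, we must compare $c_+$ with $c_-$. The following proposition changes the sign of the exponent, at the price of a function that depends on $v$.

\begin{proposition}\label{reverse}
Let $r$ be real with $|r|\geq6$, and assume that $s=300nr$ lies in $(-c_-,c_+)$. For every compact $K\subset\hM$ and every $\eps>0$, there is a smooth function $f$ on a neighborhood of $K$ in $\hM$ with
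\[
Q_{-r}(f)(X)\leq\eps|X|^2;\qquad Z\in K,\ X\in\hN_Z .
\]
\end{proposition}

\begin{proof}
Set $N=2n$ and $b=-\log|p|+A|Z|^2$. By Lemma \ref{null}, we can fix $A>0$ so that $Hb$ is positive definite on $\hN$. The sublevel sets of $b$ in $\overline\Om\times\C^n$ are compact subsets of $\{p\neq0\}$. Fix $R$ with $K\subset\{b<R-1\}$, and let $K'=\hM\cap\{b\leq R+3\}$.

The construction depends on a large parameter $T$. All constants may depend on the data chosen so far, but not on $T$. On $\Om\times\C^n$ put
\[
\psi=\max\{b-R-2,\ T-\Phi,\ \Phi-5T\},\qquad G=\{\psi<1\}.
\]
On $G$ we have $\delta\approx e^{-\Phi}$, so $e^{-5T}\lesssim\delta\lesssim e^{-T}$. For large $T$, the set $G$ lies in any given neighborhood of $K'$.

\smallskip

\emph{The weight.} Choose $f_1(z)$ with $Q_s(f_1)$ negative definite on $\Nu$, and extend it smoothly off $b\Om$. For $f_2=f_1-\eta|v|^2$ we have, over $K'$,
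\[
Q_s(f_2)(X)=Q_s(f_1)(X_z)-\eta|X_v|^2+O(\eta|X_z||X_v|+\eta^2|X_v|^2).
\]
Fix $\eta>0$ so small that this is negative definite on $\hN$. Set $V=\delta^se^{f_2}$; then $V\approx e^{-s\Phi}$ on $G$. Since $\log\delta=\log|p|-\Phi$ and $\partial\log\delta=-y=\beta-q$,
\[
HV/V=\Big(Hf_2+sH\log|p|+|\partial f_2+s\beta-sq|^2\Big)-sH\Phi .
\]
Lemma \ref{absorb} applies over $K'$ to the form in parentheses, and also to $-Hb$.

Let $\varphi_0=\Phi+C_2e^{-T}|Z|^2$, where $C_2e^{-T}\geq2C_1\delta$ on $G$. By \eqref{theta}, $H\varphi_0\geq\theta$ and $H\varphi_0\geq\pm H\Phi$. Consequently there are $C_0,c>0$ such that on $G$
\begin{equation}\label{weight}
dd^cV\leq V(C_0\,dd^c\varphi_0-c\,\omega),
\end{equation}
and $C_0\varphi_0+\psi$ is plurisubharmonic. The function
\[
\varphi=2C_0\varphi_0+\max\{\psi,0\}
\]
then satisfies $dd^c\varphi\geq C_0\,dd^c\varphi_0\geq0$.

\smallskip

\emph{An envelope.} Define
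\[
\chi=\max\big\{0,\ \min\{1,\ R+1-b,\ 2-|\Phi-3T|\}\big\},
\]
and note that $\psi\leq-1$ on $\supp\chi$. Let $P$ be the largest plurisubharmonic minorant of $\varphi-\chi$ on $G$, and set $U=\varphi-P$. Both $\varphi-1$ and $2C_0\varphi_0+\psi$ are such minorants. Therefore
\[
\chi\leq U\leq1,\qquad U=0\ \text{ where }\psi\geq0 .
\]
We extend $U$ by zero to $\C^N$.

The functions $\psi$, $\varphi$, and $\varphi-\chi$ are locally Lipschitz on $G$ with a constant $\Lambda\approx e^{5T}$. Walsh's translation argument (\cite{Walsh68}) gives the same for $P$. Indeed, if $|\xi|<1/(4\Lambda)$, then $P(\cdot+\xi)-\Lambda|\xi|\leq\varphi-\chi$ on $\{\psi<1/2\}$. The maximum of this function and $P$ equals $P$ where $\psi>0$, so it extends to a plurisubharmonic minorant on $G$. Hence $P(\cdot+\xi)\leq P+\Lambda|\xi|$ on $\{\psi<1/2\}$. It follows that $U$ is $2\Lambda$--Lipschitz on $\C^N$.

By fact (c), $U(dd^cP)^N=\chi(dd^cP)^N$. Cover $\supp\chi$ by $O(\Lambda^{2N})$ balls of radius $1/(2\Lambda)$ centered in $\supp\chi$. By fact (b), each carries mass $O(1)$. In view of \eqref{weight}, Proposition \ref{MA} in Section \ref{appendix} applies, and yields
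\[
\int VU^{N+1}\omega^N\lesssim\int V\chi\,(dd^cP)^N\lesssim e^{10NT-3sT}.
\]
If $U(Z)>0$, then on the ball of radius $U(Z)/(4\Lambda)$ about $Z$ we have $U\geq U(Z)/2$ and $V\approx V(Z)$. Integrating over this ball only, we obtain
\begin{equation}\label{decay}
U^{3N+1}\lesssim\exp\big(20NT+s(\Phi-3T)\big)\qquad\text{on }G .
\end{equation}

\smallskip

\emph{Return to the boundary.} Let $W$ be the convolution of $U$ with a standard mollifier at scale $h=e^{-13T}$. For $Z=(z,v)\in\hM\cap\{b<R-1\}$ and real $x$ with $|x|\leq T+1$, put
\[
t=e^{x-3T}/p(Z),\qquad F(Z,x)=(z-tv,\,v),\qquad g=W\circ F .
\]
The first derivatives of $F$ are bounded. As $T\to\infty$,
\begin{equation}\label{PhiF}
b\circ F=b+o(1),\qquad \Phi\circ F-3T=-x+\log(|p|/2)+o(1).
\end{equation}
So the $h$--neighborhood of the image of $F$ lies in $\{\psi<0\}$, and there $\delta\gtrsim e^{-4T}$. In this region $dd^cU\leq2C_0\,dd^c\varphi_0$, and the third derivatives of $\varphi_0$ are $O(e^{12T})$. Hence on the image of $F$,
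\begin{equation}\label{HW}
HW(Y)\leq2C_0H\Phi(Y)+O(e^{-T})|Y|^2;\qquad Y\in\C^N .
\end{equation}

For $X\in\hN_Z$, consider the operator
\[
\mathcal Lg=Hg(X)+2\re\big(\overline\alpha\,\partial g_x(X)\big)+|\alpha|^2g_{xx}-\kappa g_x ,
\]
where $H$ and $\partial$ act in $Z$, and $\alpha$, $\kappa$ are evaluated at $X_z$. We claim that
\begin{equation}\label{Lg}
\mathcal Lg\leq O(e^{-T})|X|^2 .
\end{equation}
To see this, regard $t$ as an independent complex variable, and lift $X$ to $(X,X_t)$ with $X_t=t(\beta(X)-a(X))$. On the lifted vector, Lemma \ref{null} gives
\[
\partial\arg(tp)=H\arg(tp)=0,\qquad \partial\log|tp|=\alpha,\qquad H\log|tp|=-\kappa .
\]
Extend $g$ smoothly off $b\Om$. The two functions $W(z-tv,v)$ and $g(Z,3T+\log|tp|)$ agree on the submanifold $\{\rho=\arg(tp)=0\}$. By \eqref{ideal}, their Hessians agree on $(X,X_t)$. Since $(z,v,t)\mapsto(z-tv,v)$ is holomorphic, this says that
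\[
\mathcal Lg=HW(Y),\qquad Y=(X_z-tX_v-X_tv,\ X_v).
\]
Now apply Lemma \ref{hess} to $Y$ at the point $F(Z,x)$. We have $Y'=X_z\in\Nu_z$ and $\sigma=X_t$. Also $Y=X+O(\delta)|X|$, so \eqref{sigma} gives $y(Y)+\beta(Y)=O(\delta)|X|$. By \eqref{HPhi}, $H\Phi(Y)=O(\delta)|X|^2$. Together with \eqref{HW}, this proves \eqref{Lg}.

\smallskip

\emph{Integration over the scales.} Let $J$ be the interval $\{x:-|r|T\leq rx\leq T/2\}$. Choose a cutoff $0\leq\zeta\leq1$ that equals one on $J$, is supported within distance one of $J$, and has bounded first and second derivatives. Set
\[
w(Z)=\int\zeta(x)\,g(Z,x)\,e^{rx}\,dx .
\]
By \eqref{PhiF} and $\chi\leq U\leq 1$, we have $g=1$ when $|x-\log(|p|/2)|\leq1/2$. Thus $w\gtrsim1$. Integration by parts in $x$ and \eqref{linear} give
\[
w\,Q_{-r}(\log w)(X)=\int\mathcal L(\zeta g)\,e^{rx}\,dx .
\]
By \eqref{Lg}, the term $\zeta\mathcal Lg$ contributes at most $O(e^{-T/2})|X|^2$. The other terms are $O(|g|+|\nabla g|)e^{rx}|X|^2$, and they are supported near the two ends of $J$.

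Near $rx=-|r|T$, the Lipschitz bound gives $(|g|+|\nabla g|)e^{rx}\lesssim e^{5T-|r|T}\leq e^{-T}$. Near $rx=T/2$, we have $sx=150nT+O(1)$. By \eqref{decay} and \eqref{PhiF}, on the $h$--ball about $F(Z,x)$,
\[
U\lesssim\exp\Big(\frac{40n-150n}{6n+1}\,T\Big)\leq e^{-15T}.
\]
So there $(|g|+|\nabla g|)e^{rx}\lesssim h^{-1}e^{-15T}e^{T/2}\leq e^{-T}$.

Altogether, $Q_{-r}(\log w)(X)\leq O(e^{-T/2})|X|^2$. Take $f=\log w$ with $T$ large.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

It remains to remove the variable $v$. The fibers of $\hM\to b\Om$ are copies of $\C^*\times\C^{n-1}$, on which positive plurisuperharmonic functions are constant. The next lemma uses a quantitative form of this fact.

\begin{lemma}\label{descent}
Let $s$ be real. Suppose that for every compact $K\subset\hM$ there is a smooth $f$ near $K$ with $Q_s(f)$ negative definite on $\hN$ over $K$. Then $s/2\in(-c_-,c_+)$.
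\end{lemma}

\begin{proof}
Let $\nu(z)$ be the unit normal to $b\Om$, and let $f_0=\log(D^2-|z|^2)$. By \eqref{f0}, we can fix $\eps>0$ so that for every $v$ with $|v|\leq2$, the form $Q_0(f_0+2\eps|v-\nu(\cdot)|^2)$ is negative definite on $\Nu$.

If $|v-\nu(z)|\leq1/2$, write $v=e^\lambda\nu+v'$ with $|\lambda|\leq1$ and $v'$ complex tangential, $|v'|\leq1/2$. The entire curve $v(\zeta)=e^{\lambda\zeta}\nu+\zeta v'$ avoids $\{p=0\}$. It satisfies $v(1)=v$, and $|v(\zeta)-\nu|\leq1/4$ for $|\zeta|\leq1/10$. Choose $R$ with $\log R/\log(10R)\geq e^{-\eps/100}$. Take $f$ from the hypothesis, for a compact set that contains all these points $(z,v(\zeta))$ with $|\zeta|\leq R$.

Using vectors with $X_z=0$, we see that $e^{f(z,v(\zeta))}$ is superharmonic in $\zeta$. The minimum principle on the annulus $1/10\leq|\zeta|\leq R$ gives
\begin{equation}\label{liouville}
f(z,v)\geq\min_{|v''-\nu(z)|\leq1/4}f(z,v'')-\eps/100;\qquad |v-\nu(z)|\leq1/2 .
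\end{equation}

On $\{|v-\nu(z)|\leq1/2\}$ set $f_1=\frac12(f+f_0)+\eps|v-\nu(z)|^2$. By convexity, $Q_{s/2}(f_1(\cdot,v))$ is negative definite on $\Nu$ there. Since $\frac19-\frac1{16}-\frac1{200}>\frac1{25}$, \eqref{liouville} implies
\begin{equation}\label{gap}
f_1(z,v)\geq\min f_1(z,\cdot)+\eps/25\qquad\text{when }|v-\nu(z)|\geq1/3 .
\end{equation}
On $\{2/5\leq|v-\nu(z)|\leq1/2\}$, interpolate between $f_1$ and a large constant by means of a cutoff function. This makes $f_1$ smooth on $b\Om\times\{|v|\leq2\}$ and preserves \eqref{gap}. For large $k$, let
\[
f_2(z)=-\frac1k\log\int_{|v|\leq2}e^{-kf_1(z,v)}\,dv ,
\]
and let $\mu_z$ be the probability measure proportional to $e^{-kf_1(z,v)}dv$. Then $\partial f_2=\int\partial f_1\,d\mu_z$ and $Hf_2\leq\int Hf_1\,d\mu_z$, with derivatives taken in $z$. Hence
\[
Q_{s/2}(f_2)\leq\int Q_{s/2}(f_1(\cdot,v))\,d\mu_z(v).
\]
By \eqref{gap}, $\mu_z\{|v-\nu(z)|\geq1/3\}\to0$ as $k\to\infty$, uniformly in $z$. So $Q_{s/2}(f_2)$ is negative definite on $\Nu$ for large $k$.
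\end{proof}

Now let $|r|\geq6$ and $300nr\in(-c_-,c_+)$. Given $K$, take the average of $\log(D^2-|Z|^2)$ and the function of Proposition \ref{reverse} with $\eps<D^{-2}$. By convexity and \eqref{f0}, it makes $Q_{-r/2}$ negative definite on $\hN$ over $K$. Lemma \ref{descent} gives $-r/4\in(-c_-,c_+)$. In particular,
\begin{equation}\label{compare}
c_\pm>2400n\quad\Longrightarrow\quad c_\mp\geq\frac{c_\pm}{1200n}>2 .
\end{equation}

To prove (1), let $d=1-DF(\Om)\leq1/(2500n)$. By Lemma \ref{index}, $c_+=(1-d)/d>2400n$. Then \eqref{compare} and Lemma \ref{index} give
\[
S(\Om)-1=\frac1{c_--1}\leq\frac2{c_-}\leq\frac{2400n\,d}{1-d}\leq2500n\,d .
\]
As $S(\Om)$ is finite, $\overline\Om$ has a strong Stein neighborhood basis.

Statement (2) is trivial unless $S(\Om)-1\leq1/(2500n)$. In that case $c_-\geq1/(S(\Om)-1)>2400n$, and
\[
1-DF(\Om)\leq1/c_+\leq1200n/c_-\leq1200n\,(S(\Om)-1).
\]
Theorem \ref{main} is proved, and Corollary \ref{one} follows at once.

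\section{Proof of Theorem \ref{sharp}}\label{proof2}

The domain will be a worm in the manner of \cite{DF77b}, with the annulus replaced by a Stein manifold $M$ of dimension $d+1$. It carries Riemann surfaces that split into $2^d$ branches on each circuit around $M$. Harmonic measure then loses only a fixed factor per circuit in the forward direction, but a factor of order $2^{d}$ in the backward direction. Apart from $Q_s$, $\alpha$, $\kappa$, and $c_+$, the notation of the previous sections is released.

\smallskip

\emph{The manifold.} Let $d=\lfloor(n-5)/2\rfloor\geq2$ and $\eps=2^{-d-3}$. Write $\zeta=x+iy$, and set
\[
A_j(\zeta)=-\tfrac14+(4j-2)\eps+\eps\zeta\quad(1\leq j\leq2^d),\qquad \Gamma=\{|x|<1,\ 24<y<30\}.
\]
Let $\Sigma$ be the interior of the closure of $\{|x|<1,\ 30\eps<y<30\}\cup\bigcup_jA_j(\Gamma)$. This is a comb with top part $\Gamma$ and disjoint teeth $A_j(\Gamma)$. Let $E$ be the boundary of $\Sigma$ without the open top edge and without the open bottom edges of the teeth.

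The harmonic function $k_0=\log2.8+0.01\cos x\cosh(y-15)$ on $\Sigma$ is less than $\log3$ for $y=15$, and greater than $\log15$ for $|y-15|\geq7$. Put $k=\min\{k_0,\log3\}$ for $y\geq15$, and $k=\min\{k_0,\log15\}$ for $y\leq15$. Then $k$ is continuous and superharmonic, and $k\geq\log2.8$. It equals $\log3$ on $\Gamma$ and $\log15$ on the teeth.

For $t\in\C^d$, let $\|t\|=\max|t_i|$ and $\pi(t)=(t_1^2-4,\dots,t_d^2-4)$. Define
\[
M_1=\{(\zeta,t)\in\Sigma\times\C^d:\ \|t\|<3,\ \log\|\pi(t)\|<k(\zeta)\}.
\]
The fiber over the teeth is $D=\{\|t\|<3\}$. The fiber over $\Gamma$ is $\pi^{-1}(D)$. It has $2^d$ components $D_j$, and $\pi$ maps each biholomorphically onto $D$. We obtain $M$ from $M_1$ by identifying
\[
(\zeta,t)\in\Gamma\times D_j\qquad\text{with}\qquad (A_j(\zeta),\pi(t))\in A_j(\Gamma)\times D .
\]
The graph of this identification is closed in $M_1\times M_1$, so $M$ is a (Hausdorff) complex manifold.

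To see that $M$ is Stein, consider the two plurisubharmonic functions
\begin{gather*}
-\log\operatorname{dist}(\zeta,E)-\frac{\log(1/\eps)}{\log5}\,k(\zeta),\\
-\log\min\big\{\tfrac1{10},\ \log(3/\|t\|),\ k(\zeta)-\log\|\pi(t)\|\big\}.
\end{gather*}
Both respect the identification. For the first, the distance is $1-|x|$ at $\zeta\in\Gamma$ and $\eps(1-|x|)$ at $A_j(\zeta)$. For the second, note that $\|t\|<\sqrt7$ over $\Gamma$ and $\|\pi(t)\|<13$ over the teeth, and that $\log(3/\sqrt7)$ and $\log(15/13)$ exceed $1/10$. The sum of the two functions is an exhaustion of $M$.

Next, $|\zeta|^2+|t|^2$ has two determinations on the glued region. In the coordinates of $\Gamma\times\pi^{-1}(D)$, join them by a cutoff in $y$ that varies only where $|y-27|\leq1$. The result is a bounded smooth function on $M$, with bounded Hessian on that zone. Add a large multiple of
\[
\max\big\{0,\ 1+x^2+|t|^2/(9d)-(y-27)^2/2\big\}.
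\]
This function vanishes for $|y-27|\geq\sqrt6$, so it extends by zero to a plurisubharmonic function on $M$. It is strictly plurisubharmonic where $|y-27|\leq1$. Adding the exhaustion above, we obtain a continuous strictly plurisubharmonic exhaustion. Hence $M$ is Stein.

Let $\widetilde M$ be the infinite cyclic cover of $M$ made of copies of $M_1$ indexed by $m\in\mathbb Z$, the teeth of copy $m$ being glued to the top part of copy $m+1$. On it, $\eps^my$ is a positive pluriharmonic function. By the Oka principle, there is a holomorphic $g:M\to\C^*$ such that $\arg g$ is single valued on $\widetilde M$ and increases by $2\pi$ under the shift $m\mapsto m+1$.

\smallskip

\emph{A branching surface in $M$.} For a word $J=j_1\cdots j_m$ put $A_J=A_{j_1}\circ\dots\circ A_{j_m}$. Let $t_\emptyset=(2,\dots,2)$, and let $t_{Jj}\in D_j$ be the point with $\pi(t_{Jj})=t_J$. By induction, $\|t_J\|\leq2.7$ and $\|\pi(t_J)\|\leq2.7$. The formula $\iota(A_J(\zeta))=(\zeta,t_J)$ defines a holomorphic map from the planar domain $\bigcup_JA_J(\Sigma)$ to $M$. It lifts to $\widetilde M$, with words of length $m$ going to copy $m$. Let
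\[
B=\{|x|\leq\tfrac12,\ 31\eps\leq y\leq32\},\qquad I=\{|x|\leq\tfrac14,\ y=31\}.
\]
The sets $\iota(A_J(B))$, $J\neq\emptyset$, all lie in one compact connected set $L\subset M$.

The segments $A_j(I)$ lie in the middle half of the bottom edge of $B$, and their total length is $1/16$. The harmonic measure of their union in $B$, at any point of $I$, is therefore at least an absolute constant $c_0\in(0,1)$. Define $\tau>0$ by $c_0e^{\pi\tau}=2$.

\smallskip

\emph{The domain.} Since $n-2\geq2(d+1)+1$, we can embed $M$ as a closed submanifold of $\C^*\times\C^{n-2}$, with first coordinate $z_1=g$. By the Docquier--Grauert theorem, a neighborhood $O$ retracts holomorphically onto $M$. Shrink $O$ so that the retraction changes $\arg z_1$ by a single valued function. Put
\[
\lambda=\tau\arg z_1,\qquad \mu=\tau\log|z_1|,\qquad s=\log(1/\eps)/(2\pi\tau).
\]
Pulling back $\eps^my$, we find $f\in C^\infty(O)$ such that every branch of $e^{f-s\lambda}$ is pluriharmonic.

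Choose a smooth strictly plurisubharmonic exhaustion $u$ of $\C^*\times\C^{n-2}$, with regular value $0$, such that $L\subset\{u<0\}$ and $\{u\leq0\}\subset O$. To get one, start with any such exhaustion that is negative on $L$, and add a large multiple of $\sum|h_i|^2$ for finitely many holomorphic $h_i$ that vanish on $M$. Let $\chi(u)=C'e^{-1/u}$ for $u>0$ and $\chi(u)=0$ otherwise, with $C'$ large. Set
\[
\rho(z,w)=|w-e^{i\mu}|^2-1+\chi(u(z)),\qquad (z,w)\in(\C^*\times\C^{n-2})\times\C .
\]
The set $\{\rho<0\}$ is bounded and lies over $\{u<1/\log C'\}$. Its boundary is smooth, because $du\neq0$ where $\chi(u)=1$. Let $\Om$ be the component whose boundary contains $L\times\{0\}$.

Locally $\Theta=\lambda-i\mu$ is holomorphic, and
\[
e^\lambda\rho=|we^{\Theta/2}|^2-2\re(we^\Theta)+e^\lambda\chi(u).
\]
For small $u>0$ we have $H(e^\lambda\chi(u))\geq e^\lambda\chi'\big(Hu-(\chi'/\chi'')|\partial\lambda|^2\big)>0$, since $\chi'/\chi''\to0$. Thus $e^\lambda\rho$ is plurisubharmonic on both sides of $b\Om$, strictly so where $u>0$. So $\Om$ is pseudoconvex, and nonzero null vectors occur only over $\{u\leq0\}$.

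For a local defining function that is plurisubharmonic on both sides, $\alpha=0$ by the Cauchy--Schwarz inequality. Also $\kappa=0$ by \eqref{kv}, because the Hessian on a fixed null vector has a local minimum. By \eqref{change}, $\rho$ therefore has $\alpha=-\partial\lambda$ and $\kappa=0$. Hence
\[
Q_s(f)=e^{s\lambda-f}H(e^{f-s\lambda})=0\qquad\text{on }\Nu .
\]
By \eqref{weak}, $c_+\geq s$. Since $d+3\geq n/2$, Lemma \ref{index} gives
\[
1-DF(\Om)\leq\frac1s\leq\frac{4\pi\tau}{n\log2}.
\]

\smallskip

\emph{There is no Stein neighborhood basis.} The points $(z,-e^{i\mu}/100)$ with $u(z)\leq0$ form a compact set disjoint from $\overline\Om$. Suppose that a pseudoconvex neighborhood $\Om'$ of $\overline\Om$ omits them all. Let $z$ range over the component of $\{u<0\}$ that contains $L$. If $(z,w)\notin\Om'$ and $|w|\leq1$, then $|w|$ is bounded away from zero and $2\re(we^{-i\mu})\leq|w|^2$. So $|\arg(-we^\Theta)|\leq2\pi/3$, and $\re\sqrt{-we^\Theta}\geq\frac12|w|^{1/2}e^{\lambda/2}$. The function
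\[
h(\zeta)=\min\big\{\re\sqrt{-we^{\Theta}}:\ |w|\leq1,\ (\iota(\zeta),w)\notin\Om'\big\}
\]
is defined on an open set containing all $A_J(B)$, $J\neq\emptyset$. The branch of $\Theta$ is the one given by the lift to $\widetilde M$. The function $h$ is lower semicontinuous, and for some $c>0$,
\begin{equation}\label{hsize}
c\,e^{\lambda/2}\leq h\leq e^{\lambda/2}/10 .
\end{equation}

We claim that $h$ is superharmonic. We use the following local maximum principle (\cite{Slod81}). Let $F$ be a relatively closed subset of an open set in $\C^2$, with locally pseudoconvex complement, and let $K$ be a compact subset of that open set. Then a function plurisubharmonic near $K\cap F$ attains its maximum over $K\cap F$ on the boundary of $K$.

Apply this to $F=\{(\zeta,w):(\iota(\zeta),w)\notin\Om'\}$ and $K=\Delta\times\{|w|\leq1\}$, where $\Delta$ is a closed disc on which $\lambda$ oscillates by less than one. Let $\ell(\zeta)$ be a harmonic polynomial with $\ell\leq h$ on the boundary of $\Delta$. By \eqref{hsize}, $\ell<e^{\lambda/2}/2$ on $\Delta$. So $\ell-\re\sqrt{-we^\Theta}\leq0$ at all points of $F$ on the boundary of $K$. It follows that $\ell\leq h$ on $\Delta$, which proves the claim.

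Let $h_m$ be the infimum of $h$ over all segments $A_J(I)$ with $J$ of length $m\geq1$. The definition of $c_0$, applied in the rectangles $A_J(B)$, gives $h_m\geq c_0h_{m+1}$. On these segments $\lambda=2\pi\tau m+O(1)$, so \eqref{hsize} yields
\[
h_1\geq c_0^{m-1}h_m\gtrsim(c_0e^{\pi\tau})^m=2^m\qquad\text{for all }m .
\]
This contradiction proves Theorem \ref{sharp}.

\section{Appendix: a weighted Monge--Amp\`ere inequality}\label{appendix}

The integration by parts below is B\l ocki's (\cite{Blocki93}). What we add is that the weight $V$ need only be plurisuperharmonic modulo $V\,dd^c\varphi$, and that the size of $dd^c\varphi$ does not enter the constant.

\begin{proposition}\label{MA}
Let $\varphi$ and $P$ be continuous and plurisubharmonic on an open set $G\subset\C^N$. Assume that $U=\varphi-P$ has compact support and that $0\leq U\leq1$. Let $V>0$ be smooth, with $dd^cV\leq V(dd^c\varphi-c\,\omega)$ for some $c>0$. Then
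\[
c^N\int VU^{N+1}\omega^N\leq(N+1)!\int VU\,(dd^cP)^N .
\]
\end{proposition}

\begin{proof}
Assume first that $\varphi$ and $P$ are smooth. For $0\leq k\leq N$, put
\[
J_k=\int VU^{k+1}\,\omega^k\wedge(dd^cP)^{N-k}.
\]
For $k\geq1$, the form $S=\omega^{k-1}\wedge(dd^cP)^{N-k}$ is closed and positive, and $(k+1)U^kdd^cU\leq dd^c(U^{k+1})$. By Stokes' theorem,
\begin{align*}
(k+1)\int VU^k(dd^c\varphi-dd^cP)\wedge S&\leq\int U^{k+1}dd^cV\wedge S\\
&\leq\int VU^{k+1}(dd^c\varphi-c\,\omega)\wedge S .
\end{align*}
Since $U^{k+1}\leq(k+1)U^k$ and $dd^c\varphi\wedge S\geq0$, the terms with $dd^c\varphi$ may be dropped. What remains is $cJ_k\leq(k+1)J_{k-1}$. Iteration gives the result.

In general, convolve $\varphi$ and $P$ with the same mollifier. For any $c'<c$, the hypotheses hold with $c'$ near the support of $U$ once the scale is small, because $V^{-1}dd^cV$ is continuous. Pass to the limit using fact (a), and let $c'\to c$.
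\end{proof}

\begin{thebibliography}{99}

\bibitem{BF78} E.~Bedford and J.~E.~Forn\ae ss, \emph{Domains with pseudoconvex neighborhood systems}, Invent. Math. \textbf{47} (1978), 1--27.

\bibitem{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Blocki93} Z.~B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. \textbf{41} (1993), 151--157.

\bibitem{Blocki05} Z.~B\l ocki, \emph{The Bergman metric and the pluricomplex Green function}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2613--2625.

\bibitem{BS91} H.~P.~Boas and E.~J.~Straube, \emph{Sobolev estimates for the $\overline\partial$--Neumann operator on domains in $\C^n$ admitting a defining function that is plurisubharmonic on the boundary}, Math. Z. \textbf{206} (1991), 81--88.

\bibitem{BS93} H.~P.~Boas and E.~J.~Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\overline\partial$--Neumann problem}, J. Geom. Anal. \textbf{3} (1993), 225--235.

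\bibitem{DF77a} K.~Diederich and J.~E.~Forn\ae ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{DF77b} K.~Diederich and J.~E.~Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{FH08} J.~E.~Forn\ae ss and A.-K.~Herbig, \emph{A note on plurisubharmonic defining functions in $\C^n$}, Math. Ann. \textbf{342} (2008), 749--772.

\bibitem{GS25} T.~Gupta and E.~J.~Straube, \emph{Diederich--Forn\ae ss index and global regularity of the complex Green operator: domains with comparable Levi eigenvalues}, arXiv preprint, December 2025.

\bibitem{Herbort00} G.~Herbort, \emph{The pluricomplex Green function on pseudoconvex domains with a smooth boundary}, Internat. J. Math. \textbf{11} (2000), 509--522.

\bibitem{Liu19} B.~Liu, \emph{The Diederich--Forn\ae ss index I: for domains of non-trivial index}, Adv. Math. \textbf{353} (2019), 776--801.

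\bibitem{LS25} B.~Liu and E.~J.~Straube, \emph{Diederich--Forn\ae ss index and global regularity in the $\overline\partial$--Neumann problem: domains with comparable Levi eigenvalues}, Trans. Amer. Math. Soc. (2025).

\bibitem{Sah12} S.~\c{S}ahuto\u{g}lu, \emph{Strong Stein neighbourhood bases}, Complex Var. Elliptic Equ. \textbf{57} (2012).

\bibitem{Sibony87} N.~Sibony, \emph{Une classe de domaines pseudoconvexes}, Duke Math. J. \textbf{55} (1987), 299--319.

\bibitem{Slod81} Z.~S\l odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. \textbf{256} (1981), 363--386.

\bibitem{Walsh68} J.~B.~Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{Yum19} J.~Yum, \emph{On the Steinness index}, J. Geom. Anal. \textbf{29} (2019).

\bibitem{Yum21} J.~Yum, \emph{CR-invariance of the Steinness index}, Math. Ann. (2021).

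\end{thebibliography}

\end{document}
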